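\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Stable}{Stable}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\colim}{colim}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\xr}{\xrightarrow}

\title[A short proof of algebraic chromatic convergence]{A short proof of algebraic chromatic convergence for $BP_*BP$-comodules}
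\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the chromatic convergence theorem of Barthel and Heard for $BP_*BP$-comodules of finite projective dimension. It uses the universal property of the localization functors and the exact sequences relating $BP_*/I_n$ to $BP_*/I_{n+1}$, and requires no descent, local duality, or spectral sequence. The argument gives the exact rate of convergence and applies to some comodules of infinite projective dimension. The same exact sequences also yield the algebraic nilpotence theorem.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Hopkins and Ravenel \cite{orangebook}, a finite $p$-local spectrum can be reassembled from its chromatic localizations. Barthel \cite{barthel_cc} extended this to connective spectra whose $BP$-homology has finite projective dimension. The corresponding algebraic question lives in Hovey's category $\Stable_{BP_*BP}$ \cite{hovey_htptheory}, a variant of the derived category of comodules in which $BP_*$ is compact. Localization away from $BP_*/I_{n+1}$ defines a functor $L_n$ on this category, and one asks which objects are the limit of the tower
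\[
\cdots \longrightarrow L_2M \longrightarrow L_1M \longrightarrow L_0M.
\]
Barthel and Heard \cite{bh} showed that finite projective dimension is again sufficient. The purpose of this paper is to prove their theorem directly from the definitions.

\subsection*{Main results}
For a comodule or a complex of comodules $M$, put
\[
d_n(M)=\sup\{\,i : \Tor_i^{BP_*}(BP_*/I_{n+1},M)\ne 0\,\}\in\Z\cup\{\pm\infty\},
\]
and let $\Gamma_nM$ be the fiber of $M\to L_nM$. The following is proved in Section~\ref{sec:cc}.

\begin{thm*}[Chromatic convergence]
Let $M$ be a complex of $BP_*BP$-comodules, regarded as an object of $\Stable_{BP_*BP}$. Then $\pi_k\Gamma_nM=0$ for $k\ge d_n(M)-n$. Hence the natural map
\[
M\longrightarrow \lim\nolimits_n L_nM
\]
is an equivalence if $n-d_n(M)\to\infty$, and in particular if $M$ has finite projective dimension over $BP_*$.
\end{thm*}

The last assertion is \cite[Thm.~7.12]{bh}. Its hypothesis has to be read as a condition on comodules, or complexes of them: Remark~\ref{rem:acyclic} shows that the conclusion can fail for an object of $\Stable_{BP_*BP}$ whose underlying complex is zero.

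The idea is as follows. A nonzero class in $\pi_k\Gamma_nM$ is $p$-power torsion, so some nonzero multiple of it is the Bockstein of a mod $p$ class of degree $k+1$. That class is $v_1$-power torsion, so the step can be repeated. After $n+1$ steps we reach a nonzero class of degree $k+n+1$ with coefficients in $BP_*/I_{n+1}$. These coefficients do not distinguish $\Gamma_nM$ from $M$, and so $k+n+1\le d_n(M)$.

The resulting bound is attained whenever $d_n(M)$ is finite, and it improves the range in \cite[Cor.~7.19]{bh} by one.

\begin{cor*}
Let $M$ be a comodule of flat dimension at most $r$, and let $E$ be Johnson--Wilson theory or Morava $E$-theory of height $n$. Then
\[
\Ext^s_{BP_*BP}(BP_*,M)\longrightarrow \Ext^s_{E_*E}(E_*,E_*\otimes_{BP_*}M)
\]
is bijective for $s<n-r$ and injective for $s=n-r$.
\end{cor*}

Convergence is proved by looking at the kernel of $v_n$. In Section~\ref{sec:nil} we look at its cokernel instead, and obtain all four parts of the algebraic nilpotence theorem \cite[Thms.~5.1 and~5.2]{bh} from a calculation with ring elements. We do not revisit the results of \cite{bh} on generic primes or on the telescope conjecture.

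\subsection*{Relation to other work}
Algebraic chromatic convergence goes back to Goerss \cite[Thm.~8.22]{goerss}, who treated finitely presented sheaves on the moduli stack of formal groups, using buds of formal groups and local cohomology sheaves. See also Sitte \cite{sitte}. The proof for finite projective dimension in \cite{bh}, attributed there to Hollander, first treats $BP_*$-modules by identifying $\Gamma_n$ with a shift of $BP_*/I_{n+1}^\infty\otimes-$. It then descends to comodules. This step needs the convergence of the Amitsur complex, the compatibility of $L_n$ with the forgetful and cofree functors, and an interchange of limits; the necessary inputs are drawn from \cite{bhv,hovey_htptheory}.

That $\Gamma_nM$ vanishes in a growing range is an idea from these sources. The closest precedent is \cite[Prop.~7.16]{bh}, where a range for its homotopy groups is deduced from the same local cohomology formula and a hyperext spectral sequence. The simplification here is that we never compute $\Gamma_nM$ or its homology, and never pass to a tower of modules. We do not even use that $L_n$ is smashing.

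The induction that replaces these tools is borrowed from commutative algebra, where it shows that Koszul homology detects depth. In particular, our bound is the analog of a formula of Foxby and Iyengar for complexes over a Noetherian ring \cite[Thm.~2.1]{fi}. Koszul objects are used in a similar way for triangulated categories with a central ring action in \cite{bik}. In our setting $v_j$ acts only after reduction modulo $I_j$, which is the reason for Lemma~\ref{lem:torsion}. In Section~\ref{sec:nil}, the reductions to ring objects are the standard ones (cf.~\cite{hs}), and the induction is an elementwise form of the Bousfield decomposition used in \cite{bh}, which rests on \cite[Lem.~1.34]{ravenel_loc}.

\subsection*{Conventions}
We write $(A,\Psi)=(BP_*,BP_*BP)$, $v_0=p$, and $I_n=(v_0,\dots,v_{n-1})$. Comodules are graded. Shifts of this internal grading are omitted from the notation, and thick or localizing subcategories are understood to be closed under them. Complexes are indexed homologically, and $\Sigma$ is the homological suspension. Tensor products, limits, and colimits of complexes are derived. We write $[-,-]$ for the internally graded group of homotopy classes of maps. Statement numbers in \cite{bh} refer to the arXiv version.

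\section{The stable category of comodules}\label{sec:stable}

This section recalls the definitions and their formal consequences. Nothing in it is new.

\subsection{The category $\Stable_\Psi$}
Let $\cD$ be the derived $\infty$-category of $\Psi$-comodules. It is symmetric monoidal, with $H_i(N\otimes M)=\Tor_i^A(N,M)$. Let $\cC\subseteq\cD$ be the thick subcategory generated by the comodules that are finitely generated and projective over $A$. It is closed under tensor products, and each $G\in\cC$ has a dual $DG\in\cC$. By definition \cite[Def.~3.1]{bh},
\[
\Stable_\Psi=\Ind(\cC).
\]
Its compact objects are those of $\cC$, and its tensor product extends that of $\cC$ and preserves colimits in each variable.

The unit $A$ generates $\cC$ as a thick subcategory. Indeed, a finitely generated projective graded $A$-module is free. If it is a comodule, then a basis element of lowest degree is primitive, so it spans a copy of $A$ with free quotient, and we can induct on the rank. Thus the groups $\pi_kX=[\Sigma^kA,X]$ preserve sums and filtered colimits, and $\pi_*X=0$ implies $X\simeq0$.

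A complex $M\in\cD$ is regarded as an object of $\Stable_\Psi$ through the functor $\iota M=\Hom_{\cD}(-,M)|_{\cC}$. This functor is the identity on $\cC$, and it is right adjoint to the colimit-preserving functor $\omega\colon\Stable_\Psi\to\cD$ that extends the inclusion of $\cC$. For $G\in\cC$ we have
\[
\pi_k(G\otimes\iota M)\cong[\Sigma^kDG,\iota M]\cong[\Sigma^kDG,M]_{\cD}\cong[\Sigma^kA,G\otimes M]_{\cD}.
\]
As there are no negative Ext groups in an abelian category, it follows that
\begin{equation}\label{eq:negext}
H_i(G\otimes M)=0\ \text{ for all } i\ge k\quad\Longrightarrow\quad \pi_k(G\otimes\iota M)=0.
\end{equation}
We usually omit $\iota$. For a comodule $M$, the groups $\pi_{-s}M=\Ext^s_\Psi(A,M)$ are computed by the cobar complex, so $\iota$ preserves filtered colimits of comodules.

\subsection{The chromatic tower}
Put $F(n)=A/I_n$, so that $F(0)=A$. Since $v_n$ is primitive modulo $I_n$, there are short exact sequences of comodules
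\[
0\longrightarrow F(n)\xr{\ v_n\ }F(n)\longrightarrow F(n+1)\longrightarrow0.
\]
Hence every $F(n)$ lies in $\cC$, and for each $X\in\Stable_\Psi$ there is a long exact sequence
\begin{equation}\label{eq:les}
\pi_{k+1}(F(n+1)\otimes X)\to\pi_k(F(n)\otimes X)\xr{v_n}\pi_k(F(n)\otimes X)\to\pi_k(F(n+1)\otimes X).
\end{equation}

Let $\cT_n\subseteq\Stable_\Psi$ be the localizing subcategory generated by $F(n+1)$. The functors $\Gamma_n$ and $L_n$ are defined by the natural cofiber sequence
\[
\Gamma_nX\longrightarrow X\longrightarrow L_nX
\]
in which $\Gamma_nX\in\cT_n$ and $[T,L_nX]=0$ for all $T\in\cT_n$. The inclusions $\cT_{n+1}\subseteq\cT_n$ make these sequences into a tower.

\section{The algebraic chromatic convergence theorem}\label{sec:cc}

We first bound the homotopy groups of $\Gamma_nX$ for an arbitrary object $X$, and then deduce the theorem. The last subsection contains complements that are not needed for the proof.

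\subsection{A vanishing result}

\begin{lem}\label{lem:torsion}
If $T\in\cT_n$ and $0\le j\le n$, then every element of $\pi_*(F(j)\otimes T)$ is killed by a power of $v_j$.
\end{lem}
\begin{proof}
The objects $T$ with $\pi_*(F(j)\otimes T)[v_j^{-1}]=0$ form a localizing subcategory. It is therefore enough to show that $f=v_j\otimes1$ is a nilpotent self-map of $C=F(j)\otimes F(n+1)$. As $C$ is compact, we may check this in $\cD$.

The homology $\Tor^A_*(A/I_j,A/I_{n+1})$ of $C$ lies in degrees $0,\dots,j$, and $f$ is zero on it because $v_j\in I_{n+1}$. So the composite of $\tau_{\ge i}f$ with $\tau_{\ge i}C\to\Sigma^iH_iC$ is zero, which means that $\tau_{\ge i}f$ lifts to $\tau_{\ge i+1}C$. By induction $f^i$ factors through $\tau_{\ge i}C$, and hence $f^{j+1}=0$.
\end{proof}

\begin{prop}\label{prop:key}
Let $X\in\Stable_\Psi$. If $\pi_k\Gamma_nX\ne0$, then $\pi_{k+n+1}(F(n+1)\otimes X)\ne0$.
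\end{prop}
\begin{proof}
Put $T=\Gamma_nX$. If $j\le n$ and $\pi_i(F(j)\otimes T)\neq0$, then $v_j$ is not injective on this group by Lemma~\ref{lem:torsion}, and so $\pi_{i+1}(F(j+1)\otimes T)\ne0$ by \eqref{eq:les}. Applying this for $j=0,\dots,n$ gives $\pi_{k+n+1}(F\otimes T)\ne0$, where $F=F(n+1)$.

It remains to see that $F\otimes T\to F\otimes X$ is an equivalence. The dual $DF$ is a retract of $DF\otimes F\otimes DF$, which lies in $\cT_n$ because $DF\otimes DF$ is in the thick subcategory generated by $A$. Thus $\pi_*(F\otimes L_nX)=[\Sigma^*DF,L_nX]=0$.
\end{proof}

\subsection{Chromatic convergence}

\begin{thm}\label{thm:cc}
For $M\in\cD$ we have $\pi_k\Gamma_nM=0$ whenever $k\ge d_n(M)-n$. If $n-d_n(M)\to\infty$, then the natural map $M\to\lim_nL_nM$ is an equivalence in $\Stable_\Psi$. This is the case if $M$ has finite projective or flat dimension over $A$.
\end{thm}
\begin{proof}
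If $k+n+1>d_n(M)$, then $\pi_{k+n+1}(F(n+1)\otimes M)=0$ by \eqref{eq:negext}, so $\pi_k\Gamma_nM=0$ by Proposition~\ref{prop:key}. If $n-d_n(M)\to\infty$, then for each $k$ the tower $\{\pi_k\Gamma_nM\}_n$ is eventually zero. By the Milnor sequence, the fiber $\lim_n\Gamma_nM$ of $M\to\lim_nL_nM$ has no homotopy groups, and so it vanishes. Finally, if the complex of $A$-modules underlying $M$ is quasi-isomorphic to a bounded complex of flat modules in degrees at most $d$, then $d_n(M)\le d$ for all $n$.
\end{proof}

\subsection{Further results}

\begin{rem}
Theorem~\ref{thm:cc} applies to compact objects, since their underlying complexes are perfect. It also applies when the underlying complex is $A\otimes_BN$, where $B=\Z_{(p)}[v_1,\dots,v_r]$ and $H_iN=0$ for $i>d$. Indeed, $B$ has global dimension $r+1$, so $d_n\le d+r+1$. This is the situation of \cite[Thm.~7.8]{bh}, and it includes all finitely presented comodules.

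For an example of infinite projective dimension, let $M=\Psi\otimes_AN$ be the extended comodule on $N=A/(v_1,v_3,v_5,\dots)$. Since $I_{n+1}$ is invariant and $\Psi$ is free on either side,
\[
\Tor^A_*(A/I_{n+1},M)\cong\Psi\otimes_A\Tor_*^A(A/I_{n+1},N).
\]
The Koszul complex gives $d_n(M)=\lceil n/2\rceil$. This is unbounded, but $n-d_n(M)\to\infty$.
\end{rem}

\begin{rem}
If $d=d_n(M)$ is finite, then $\pi_{d-n-1}\Gamma_nM\ne0$, so the range in Theorem~\ref{thm:cc} is exact. Otherwise $\pi_k\Gamma_nM$ would vanish for $k\ge d-n-1$, and $n+1$ applications of \eqref{eq:les} would give $\pi_d(F(n+1)\otimes M)=0$. But this group consists of the primitives of the nonzero comodule $\Tor^A_d(A/I_{n+1},M)$. Every nonzero comodule has a nonzero primitive: take an element of lowest degree in a nonzero finitely generated subcomodule.
\end{rem}

For the next statement only, we use a theorem of Hovey \cite[Thm.~C]{hovey_chromatic}. Let $E$ be a Landweber exact commutative ring spectrum over $BP$ with $E_*/I_n\ne0$ and $E_*/I_{n+1}=0$. Then base change induces an equivalence $L_n\Stable_\Psi\simeq\Stable_{E_*E}$. (Our $L_n$ is called $L_n^f$ there.)

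\begin{cor}\label{cor:comparison}
Let $E$ be as above, and let $M$ be a comodule with $d_n(M)\le r$, for instance one of flat dimension at most $r$. Then
\[
\Ext^s_\Psi(A,M)\longrightarrow\Ext^s_{E_*E}(E_*,E_*\otimes_AM)
\]
is bijective for $s<n-r$ and injective for $s=n-r$.
\end{cor}
\begin{proof}
Hovey's equivalence identifies this map with the middle one in the exact sequence
\[
\pi_{-s}\Gamma_nM\to\pi_{-s}M\to\pi_{-s}L_nM\to\pi_{-s-1}\Gamma_nM.
\]
By Theorem~\ref{thm:cc}, the first group vanishes for $s\le n-r$ and the last for $s<n-r$.
\end{proof}

\begin{rem}\label{rem:acyclic}
In \cite{bh}, projective dimension is defined for comodules and is also used for complexes. Theorem~\ref{thm:cc} covers both. It covers every object of finite projective dimension in the bounded above subcategory $\Stable_\Psi^{<\infty}$, since these objects have the form $\iota M$ by \cite[Prop.~3.6]{bh}. One cannot go further and allow every $X\in\Stable_\Psi$ such that $\omega X$ has finite projective dimension, as the following example shows.

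The object $\F_p=A/I_\infty\simeq\colim_mF(m)$ lies in every $\cT_n$. Its homotopy is $\Ext^*_P(\F_p,\F_p)$, where $P=\Psi/I_\infty\Psi=\F_p[t_1,t_2,\dots]$. The cobar cocycle
\[
\sum_{0<i<p}\frac1p\binom pi\,[\,t_1^i\,|\,t_1^{p-i}\,]
\]
defines a class $b\in\Ext^2_P(\F_p,\F_p)$. It is not nilpotent, because its image in the cohomology of the quotient Hopf algebra $\F_p[t_1]/(t_1^p)$ is not. Regarding $P$-comodules as $\Psi$-comodules, we get a map $b\colon\F_p\to\Sigma^2\F_p$. Let $X$ be its telescope in $\Stable_\Psi$. Then $\pi_*X=\Ext^*_P(\F_p,\F_p)[b^{-1}]$ is nonzero, while $\omega X=\colim_m\Sigma^{2m}\F_p$ has no homology. Moreover $X\in\cT_n$ for all $n$, so $\lim_nL_nX\simeq0$.

The first step of the proof in \cite{bh}, the equivalence $X\simeq\Tot(\Psi^{\otimes\bullet+1}\otimes X)$, fails for this $X$. In general, if $\omega X$ is bounded above, then the terms $\Psi^{\otimes s+1}\otimes X$ are uniformly bounded above, so that step can only hold for $X\in\Stable^{<\infty}_\Psi$. Thus Theorem~\ref{thm:cc} includes every case to which that proof applies.
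\end{rem}

\section{The nilpotence theorem}\label{sec:nil}

We now use the right half of \eqref{eq:les}. Let $\Tel(n)=v_n^{-1}F(n)$ for $0\le n<\infty$, so that $\Tel(0)=\mathbb{Q}\otimes A$, and let $\Tel(\infty)=\F_p$. In $\Stable_\Psi$, these are the telescope of $v_n$ on $F(n)$ and the colimit of the $F(n)$, respectively.

Each $F(n)$ is a commutative ring object in the homotopy category of $\cC$, the maps $F(n)\to F(n+1)$ are multiplicative, and the self-map $v_n$ is multiplication by the class $v_n\in\pi_0F(n)$. All of this can be checked on $H_0$, because a map in $\cD$ from a connective complex to a comodule is determined by its effect on $H_0$.

\begin{thm}\label{thm:nil}
Let $R$ be a ring object in $\Stable_\Psi$. An element $\alpha\in\pi_*R$ is nilpotent if and only if its image in $\pi_*(\Tel(n)\otimes R)$ is nilpotent for every $0\le n\le\infty$.
\end{thm}
\begin{proof}
Only the `if' direction needs proof. Let $R_n$ be the ring $\pi_*(F(n)\otimes R)$. The element $v_n$ is central in $R_n$, and the kernel of $R_n\to R_{n+1}$ is $v_nR_n$ by \eqref{eq:les}. Since $A$ is compact, the hypothesis says that $\alpha$ is nilpotent in each $R_n[v_n^{-1}]$ and in $\colim_nR_n$. The latter implies that it is nilpotent in some $R_N$.

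Suppose that $\alpha^a=0$ in $R_{n+1}$. In $R_n$ we then have $\alpha^a=v_ny$ for some $y$, and also $v_n^c\alpha^b=0$ for some $b$ and $c$. Hence $\alpha^{ac+b}=y^cv_n^c\alpha^b=0$ in $R_n$. Descending from $N$, we find that $\alpha$ is nilpotent in $R_0=\pi_*R$.
\end{proof}

\begin{cor}
Let $G,X\in\Stable_\Psi$ with $G$ compact, and let $n$ range over $0\le n\le\infty$.
\begin{enumerate}
\item If $f\colon G\to X$ satisfies $\Tel(n)\otimes f=0$ for all $n$, then $f^{\otimes m}=0$ for some $m$.
\item For $G=A$, it suffices in (1) that $\pi_*(\Tel(n)\otimes f)=0$ for all $n$.
\item A map $f\colon\Sigma^iG\to G$ is nilpotent if and only if $\Tel(n)\otimes f$ is nilpotent for all $n$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) and (2), the composite $G\to X\to\Tel(n)\otimes X$ is null for all $n$. Let $R=\bigoplus_{m\ge0}(DG\otimes X)^{\otimes m}$, and let $\alpha\in\pi_0(DG\otimes X)\subseteq\pi_0R$ be adjoint to $f$. Then $\alpha$ maps to zero in each $\pi_*(\Tel(n)\otimes R)$, and $\alpha^m$ is adjoint to $f^{\otimes m}$, so Theorem~\ref{thm:nil} applies.

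In (3), take $R=DG\otimes G$ and let $\alpha$ be adjoint to $f$. The image of $\alpha^b$ in $\pi_*(\Tel(n)\otimes R)$ is adjoint to a map that factors through $\Tel(n)\otimes f^b$, so Theorem~\ref{thm:nil} gives the `if' direction. The converse is clear.
\end{proof}

\end{document}
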